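\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{oss}{Remark}
\newcommand{\co}{\chi^{\mathrm{orb}}}
\newcommand{\ov}{\overline}

\begin{document}

\title{Lower bounds for the complexity of non-orientable Seifert fibre spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cattabriga, Matveev, Mulazzani and Nasybullov gave an upper bound for the complexity of closed non-orientable Seifert fibre spaces and conjectured that it is attained in the $\mathbb P^2$-irreducible case. We prove their conjecture for circle bundles over surfaces, and for all but finitely many spaces whose exceptional fibres have order at most three. The method also covers orientable spaces: for instance, the product of the closed orientable surface of genus $g\ge2$ with the circle has complexity $12g-6$. For arbitrary exceptional fibres we prove a lower bound in terms of the complexities of lens spaces. It differs from the upper bound by six whenever these lens spaces have their conjectured complexity.
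\end{abstract}

\section{Introduction and preliminaries}

The complexity $c(M)$ of a compact 3-manifold is the least number of true vertices of an almost simple spine of $M$ (see \cite{M}). Any spine gives an upper bound for it, but matching lower bounds are rare.

Let $M$ be a closed Seifert fibre space in the sense of \cite{Sc}, with base orbifold $B$. Suppose that $M$ has $r$ isolated exceptional fibres, of types $(p_j,q_j)$, and that $B$ has $t$ reflector circles. Let $\chi$ be the Euler characteristic of the closed surface obtained by capping off these circles, and let $S(p,q)$ be the sum of the partial quotients of $p/q$. Put
$$\co=\chi-t-\sum_{j=1}^r\Big(1-\frac1{p_j}\Big),\qquad U(M)=6(1-\chi)+6t+\sum_{j=1}^r\big(S(p_j,q_j)+1\big).$$
For $M$ non-orientable, irreducible and $\mathbb P^2$-irreducible, Cattabriga, Matveev, Mulazzani and Nasybullov \cite{CMMN} proved that $c(M)\le U(M)$. They checked equality against the census up to complexity 11 and conjectured that it always holds. If $\co\ge0$, such a manifold is flat and $c(M)=U(M)=6$ (see \cite{AM}), so from now on we assume $\co<0$. For $M$ orientable, with normalized parameter $b\ge-r/2$, Martelli and Petronio \cite{MP2} had proved that $c(M)\le U(M)+\max\{b-1+\chi,0\}$.

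Much less is known from below. Jackson \cite{J} determined the minimal size of triangulations of Seifert fibre spaces with boundary up to a multiplicative constant, and Lackenby and Purcell \cite{LP} did the same for elliptic and Sol manifolds. Exact values are known for some orientable families \cite{JRT,JRT2,JRST,HS}. The product of the orientable surface of genus $g\ge1$ with an interval needs exactly $10g-4$ tetrahedra \cite{BFP,JJST}. We know of no earlier infinite family of closed non-orientable $\mathbb P^2$-irreducible manifolds whose complexity has been determined.

The paper is arranged as follows. Section~\ref{tools} sets up a way of counting tetrahedra along the fibres. Section~\ref{complexity} applies it, first to arbitrary exceptional fibres. Let
$$\delta(p,q)=\max\{S(p,q)-3,0\}-c(L(p,q))\ge0.$$
Matveev conjectured that $\delta$ always vanishes \cite[p.~77]{M}. This is known for the pairs $(2k,1)$, $(4k,2k-1)$ and $(3k,1)$ by \cite{JRT,JRT2,HS}, and for $S(p,q)\le13$ by the census \cite{Ma}.

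\begin{teo}\label{general}
Let $M$ be a closed Seifert fibre space with $\co<0$ and $(\chi,t)\ne(2,0)$. Then
$$c(M)\ge U(M)-6-\sum_{j=1}^r\delta(p_j,q_j).$$
\end{teo}

The condition $(\chi,t)\ne(2,0)$ holds for every non-orientable $M$. So, for any number of fibres of the types just listed, the conjectured formula is correct to within six. In the second part of Section~\ref{complexity} we remove this error for fibres of small order.

\begin{teo}\label{exact}
Let $M$ be a closed Seifert fibre space such that either
\begin{itemize}
\item[\textup{(a)}] $r=t=0$ and $\chi\le-2$, or
\item[\textup{(b)}] $p_j\le3$ for all $j$ and $\co\le-133$.
\end{itemize}
Then $c(M)\ge U(M)$. Hence $c(M)=U(M)$ if $M$ is non-orientable, or if $M$ is orientable and $b\le1-\chi$.
\end{teo}

\begin{cor}
If $F$ is a closed surface with $\chi(F)\le-2$, orientable or not, then $c(F\times S^1)=6-6\chi(F)$.
\end{cor}

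We do not prove the whole conjecture; the final remark lists what is left. Some of our tools have earlier sources. Cutting a spine along a normal surface is due to Matveev \cite{M}. Separating the parallel cells from the others follows Lackenby \cite{L}, and was applied to exceptional fibres in \cite{J}. Saving tetrahedra in finite coverings is the idea behind the stable complexity of \cite{FFM}.

\medskip

We close this section with the standard facts that we need. Triangulations may have self-identifications. Complexity is additive under connected sum, and removing balls does not change it. If $M$ is closed, irreducible and $\mathbb P^2$-irreducible with infinite fundamental group, then $c(M)$ is the least number of tetrahedra in a triangulation of $M$, and it is attained by a one-vertex triangulation (see \cite{M,MP}). A one-vertex triangulation with $n$ tetrahedra has $n+1$ edges.

Since $\co<0$, the manifold $M$ is aspherical, a regular fibre $h$ generates an infinite cyclic normal subgroup of $\pi_1M$, and $\Gamma=\pi_1M/\langle h\rangle$ is the group of the hyperbolic orbifold $B$ (see \cite{Sc}). We write $\widetilde M$ for the universal covering and $\ov M=\widetilde M/\langle h\rangle\cong\mathbb H^2\times S^1$.

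\section{Triangulations of Seifert fibre spaces}\label{tools}

In this section $M$ and $B$ are orientable and $\mathcal T$ is any triangulation of $M$. We fix a normal surface $\mathcal N$ consisting of a small sphere around each vertex and a (possibly empty) family of incompressible vertical tori. All these objects are lifted to $\ov M$ without change of notation.

\subsection{Cells and blocks}

Remove the balls around the vertices and cut along the tori. We call the resulting components \emph{blocks}. They are divided into cells of three kinds:
\begin{itemize}
\item \emph{parallel cells}, lying between two normal discs of the same type;
\item one \emph{truncated tetrahedron} in each tetrahedron without quadrilaterals, with four normal triangles among its faces;
\item two \emph{prisms} in each of the other tetrahedra, each with one normal quadrilateral and two normal triangles among its faces. These two prisms are called \emph{mates}.
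\end{itemize}
Each triangle of $\mathcal T$ contains a central \emph{hexagon}. Three of its sides are normal arcs, each cutting off a vertex of the triangle. A prism has two hexagonal faces and a truncated tetrahedron has four.

Place a middle disc in each parallel cell, a cone over the complete graph $K_4$ in each truncated tetrahedron, and three rectangles with a common side (the \emph{wings}) in each prism. Their union is a simple polyhedron $P$, and each block is a regular neighbourhood of the part of $P$ that it contains. The true vertices of $P$ correspond to the truncated tetrahedra, and its singular graph $\Sigma$ crosses each hexagon once. Two of the wings of a prism are next to its quadrilateral face.

Follow a closed curve in $\mathcal N$ and record the vertex cut off by each normal arc that it meets. This vertex stays the same across a normal triangle. It moves along an edge of $\mathcal T$ when the curve \emph{crosses} a quadrilateral, by which we mean that it passes between opposite sides. In particular, a curve that runs through triangles only is null-homotopic.

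We call a prism of $\ov M$ \emph{idle} if its two triangular faces lie on the same component of $\mathcal N$, and there is a loop in $P$ that passes once through the prism, from one wing next to the quadrilateral to the other, and otherwise runs through parallel cells. This property is invariant under $\Gamma$.

\begin{lem}\label{idle}
Suppose that a closed curve on $\mathcal N$ in $\ov M$ crosses the quadrilateral face of a prism once, from one hexagon to the other, and otherwise runs through normal triangles. Then the mate of this prism is idle.
\end{lem}

\begin{proof}
Let $aa'uv$ be the tetrahedron, with the given prism along $uv$ and its mate along $aa'$. Let it contain $q$ quadrilaterals, $m$ triangles at $a$ and $m'$ triangles at $a'$. The rest of the curve is a path from the face $a'uv$ to the face $auv$. Along it, both the vertex cut off and the number of normal arcs between the path and that vertex are constant. Hence $m'+q=m+q$, and every tetrahedron on the way has at least $m+1$ triangles at that vertex. Slide the path towards the vertex until it lies between the $m$-th and the $(m+1)$-st layer. It now runs through parallel cells, and it closes up through the mate as required. The $m$-th layer along it joins the two triangular faces of the mate.
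\end{proof}

\subsection{Tripods and circuits}

Let $X$ be a block which, with its balls put back, is a circle bundle over a surface $F$ with $\chi(F)<0$. Give $F$ a hyperbolic metric with geodesic (possibly empty) boundary and choose a maximal geodesic lamination. Its complement consists of $-2\chi(F)$ ideal triangles. In each lifted triangle of $\widetilde F\subset\mathbb H^2$ draw the three rays from the centre to the ideal vertices. We call their union a \emph{tripod}. The tripods are pairwise disjoint, miss $\partial\widetilde F$, and are freely permuted by $\pi_1F$.

Each tripod divides $\mathbb H^2$ into three \emph{sectors}. Given two tripods, two sectors of the first lie in a single sector of the second. Therefore
\begin{equation}\label{one}
\text{three given points lie in three different sectors of at most one tripod.}
\end{equation}

Let $\ov X\subset\ov M$ be a component of the preimage of $X$. It is $\widetilde F\times S^1$ with some balls removed. Give each component of $\partial\ov X$ a \emph{position}. For an annulus this is the corresponding line of $\partial\widetilde F$. For the spheres, choose points of $\widetilde F$ off the tripods in any equivariant way; different spheres may have the same position.

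Fix a tripod $R$ and colour each component of $\partial\ov X$ by the sector containing its position. This colours the normal sides of the hexagons. We say that $R$ \emph{tricolours} a hexagon if its three normal sides have different colours, and a cell if it tricolours one of its hexagons. A tricoloured cell has exactly two tricoloured hexagons. By \eqref{one}, a prism is tricoloured by at most one tripod and a truncated tetrahedron by at most two. If two faces of a truncated tetrahedron have the same position, it is tricoloured by at most one tripod. An idle prism is never tricoloured.

It also follows that $R$ tricolours at most one lift of each hexagon of $X$. So, joining its tricoloured hexagons through the cells, we get finitely many closed curves in $\ov X$, the \emph{circuits} of $R$.

\begin{lem}\label{circuit}
The sum of the circuits of $R$ is non-zero in $H_1(\ov M;\mathbb Z_2)$.
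\end{lem}

\begin{proof}
We define two maps from $\widetilde F\times S^1$ to a triangle whose vertices are the colours. The first sends each component of $\partial\ov X$, and each ball, to its colour, and is extended linearly over the cells. The preimage of the barycentre is the union of the circuits. For the second, the $i$-th barycentric coordinate is proportional to $\max\{0,1-d_i\}$, where $d_i$ is the distance from the projected point to the $i$-th sector. The preimage of the barycentre is the fibre over the centre of $R$, with local degree $\pm1$.

For both maps, the $i$-th coordinate is positive only within a bounded distance of the $i$-th sector, by equivariance of the positions. The points within a bounded distance of all three sectors form a compact set. On a boundary annulus, both maps have the same strictly largest coordinate. So during the linear homotopy between the two maps the preimage of the barycentre stays in a compact subset of the interior. Hence the sum of the circuits is homologous to a fibre.
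\end{proof}

A \emph{slot} is a pair $(R,i)$ consisting of a tripod and one of its colours. Up to $\pi_1F$ there are $-6\chi(F)$ slots. Along a circuit of $R$, record for each colour the vertex cut off by the side of that colour. In each cell exactly one of these three vertices moves, along an edge of $\mathcal T$. If it has colour $i$, we call this a \emph{change} of the slot $(R,i)$. For each $i$, the changes along a circuit form an edge loop homotopic to the circuit.

\section{Complexity of Seifert fibre spaces}\label{complexity}

\subsection{The case of arbitrary exceptional fibres}

We first treat a special class of orientable spaces, to which the general case reduces by a covering.

\begin{prop}\label{orientable}
Let $M$ and $B$ be orientable, with $\co<0$. Suppose that $r$ is even and that $p_j\ge3$ for all $j$. Then every triangulation $\mathcal T$ of $M$ has at least
$$3(r-2\chi)+\sum_{j=1}^r\big(c(L(p_j,q_j))+1\big)$$
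tetrahedra.
\end{prop}

\begin{proof}
Let $n$ be the number of tetrahedra. Choose $r/2$ disjoint discs in $B$, each containing two cone points. The loops of length at most $8n$ in the dual graph of $\mathcal T$ represent finitely many conjugacy classes in $\Gamma$. We may assume that
\begin{equation}\label{far}
\text{none of these classes of infinite order meets the group of a disc.}
\end{equation}
Indeed, apply high powers of a pseudo-Anosov homeomorphism of $B$ fixing the cone points. The boundaries of the discs then converge to its attracting lamination, which crosses every closed geodesic of $B$.

The tori over the boundaries of the discs are incompressible, so we can isotope them into normal position. Adding the spheres around the vertices gives $\mathcal N$. There are $r/2$ \emph{exceptional blocks}, lying over the discs, and a \emph{main block}, lying over a surface $F$ with $-2\chi(F)=r-2\chi$. If $B$ is a sphere with four cone points, we use only one torus, and there is no main block.

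Give one token to each prism of $M$, and two tokens to each truncated tetrahedron of the main block. If the exceptional blocks contain $n'$ truncated tetrahedra, there are $2(n-n')$ tokens. We will assign two tokens to each of the $3(r-2\chi)$ slots of the main block and two to each exceptional fibre, using no token twice. We will also show that $n'\ge\sum_jc(L(p_j,q_j))$. These two facts prove the proposition.

\medskip

\textbf{Main block.} For a slot $(R,i)$, use Lemma~\ref{circuit} to choose a homotopically non-trivial circuit of $R$. The slot has at least one change along it. Take one token from the cell of each such change. By the bounds preceding Lemma~\ref{circuit}, no cell runs out of tokens, and no idle prism is used.

Suppose that there is only one change. In all the other cells of the circuit the faces of colour $i$ are normal triangles, and they form a path on one component of $\partial\ov X$. If the change occurs in a truncated tetrahedron, two faces of this cell therefore have the same position. No other tripod tricolours it, and we take its second token too. If the change occurs in a prism, its mate is idle by Lemma~\ref{idle}, and we take the token of the mate.

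\medskip

\textbf{Exceptional block.} Let $X$ be an exceptional block, with exceptional fibres $z_1,z_2$ of types $(p_1,q_1),(p_2,q_2)$. Then $\pi_1X=\langle z_1\rangle*_{\langle h\rangle}\langle z_2\rangle$, with $z_j^{p_j}=h$. We call the components of a thin regular neighbourhood of $\Sigma\cap X$ the \emph{guts}. The rest of $X$ is an $I$-bundle over a subsurface of $P$, and it meets the guts in properly embedded annuli. The lifts of these annuli to the universal covering of $X$ are dual to a bipartite tree, on which $\pi_1X$ acts with cyclic edge stabilizers.

The group of a component of the guts is generated by loops crossing at most $4n$ triangles. By \eqref{far}, these loops and their pairwise products have finite order in $\mathbb Z_{p_1}*\mathbb Z_{p_2}$. By Serre's lemma \cite[I.6.5]{Se}, the image of this group in $\pi_1X$ is conjugate into $\langle z_1\rangle$ or $\langle z_2\rangle$. The stabilizer of an $I$-bundle piece has a subgroup of index at most two preserving a boundary component. Since $p_j\ge3$, the element $z_j^2$ preserves no boundary component, so $z_j$ fixes no $I$-bundle piece.

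The central element $h$ fixes a vertex of the tree, since otherwise its axis would be invariant and $\pi_1X$ would be solvable. Hence $z_j$ fixes a vertex too. This vertex is a piece $G_j$ of the guts, with stabilizer exactly $\langle z_j\rangle$. In particular $G_1$ and $G_2$ lie over different components of the guts. The segment from $G_1$ to $G_2$ is fixed by $h$. So the annulus $A_j$ corresponding to its edge at $G_j$ is bounded by curves isotopic to fibres of the boundary torus.

Fill this torus with a solid torus whose meridian is a fibre. The result is $L(p_1,q_1)\#L(p_2,q_2)$, up to orientations of the summands, with some balls removed (see \cite{He}). Extend a meridian disc through half of $A_1$, and attach it to $P\cap X$ along the core of $A_1$. This curve misses $\Sigma$, so we obtain a simple spine of the punctured connected sum with no new true vertices. By additivity, $X$ contains at least $c(L(p_1,q_1))+c(L(p_2,q_2))$ truncated tetrahedra. This gives the bound for $n'$.

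It remains to find two tokens for $z_j$. Regard $G_1,G_2$ and $A_j$ as subsets of $\ov X$, the quotient of the universal covering of $X$ by $\langle h\rangle$. The annulus $A_j$ separates $G_1$ from $G_2$. Its two boundary curves lie on different components of $\partial\ov X$. Otherwise one side of $A_j$ would meet only one boundary annulus, whereas each $G_l$ meets some boundary annulus and also its image under $z_l$.

Let $\alpha$ be a boundary curve of $A_j$, lying on the boundary annulus $\beta$. It runs through normal triangles and through quadrilateral faces of prisms of $G_j$. It crosses such a face on $\beta$ once for each wing next to it that $A_j$ cuts. For an idle prism, the defining loop meets the separating annulus $A_j$ an even number of times, so $A_j$ cuts both of these wings or neither. Cancelling double crossings modulo two, we obtain a homotopically non-trivial closed curve on $\beta$ that crosses only quadrilaterals of non-idle prisms of $G_j$, each once.

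This curve crosses at least one quadrilateral. The corresponding prisms are distinct in $M$, because no non-trivial element of $\langle z_j\rangle/\langle h\rangle$ preserves $\beta$. If there are at least two of them, take their tokens. If there is just one, take its token and that of its mate, which is idle by Lemma~\ref{idle}.

\medskip

Throughout, the token of an idle prism is taken only on behalf of its mate. That mate serves only one slot or one exceptional fibre. So no token is used twice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
The asserted lower bound can be written as
\begin{equation}\label{mult}
-6\co+\sum_{p_j\ge3}\Big(c(L(p_j,q_j))-2+\frac6{p_j}\Big),
\end{equation}
and under the hypotheses of Proposition~\ref{orientable} it equals the bound proved there.

Erase from $B$ the cone points of order at least three. The resulting orbifold has no corners and its underlying surface is not a sphere. It is therefore finitely covered by a closed orientable surface (see \cite{Sc}). We choose the covering so that no loop upstairs reverses the fibre. We may also assume that its degree $V$ is even: if $V$ is odd, the orbifold is an orientable surface of positive genus, and we pass to a further double covering.

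The induced covering $M'\to M$ satisfies the hypotheses of Proposition~\ref{orientable}. Its exceptional fibres are $V$ fibres of type $(p_j,\pm q_j)$ for each $p_j\ge3$. So the quantity \eqref{mult} for $M'$ is $V$ times that for $M$. A minimal triangulation of $M$ lifts to a triangulation of $M'$ with $Vc(M)$ tetrahedra, and the theorem follows.
\end{proof}

\subsection{The case of exceptional fibres of order at most three}

If all $p_j\le3$, then $U(M)=6-6\co$. Suppose that $c(M)<U(M)$. Applying 2--3 moves to a minimal triangulation, we get a one-vertex triangulation $\mathcal T$ with exactly
$$n=5-6\co$$
tetrahedra. We will show that, in a finite covering, merging vertices saves at most five tetrahedra per vertex. We then reach a contradiction by saving more.

Identify the vertices of $\widetilde M$ with $\pi=\pi_1M$, acting on the left. Write $\bar x\in\Gamma$ for the \emph{projection} of $x\in\pi$. An edge from $x$ to $y$ carries the element $x^{-1}y$, and it is \emph{vertical} if $\bar x=\bar y$. When we speak of the vertices of a simplex, we mean those of a lift to $\widetilde M$.

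Let $G\ni h$ be a normal subgroup of $\pi$ of finite index $V$, such that the covering $M_G$ is an orientable circle bundle over an orientable surface. By residual finiteness of $\Gamma$, we can choose $G$ to avoid any finite subset of $\pi\setminus\langle h\rangle$. With $\mathcal N$ consisting of the vertex spheres only, $M_G$ has $-6V\co=V(n-5)$ slots.

A \emph{clustering} is a $G$-invariant partition of $\pi$ into finite sets, the \emph{clusters}. Since $G$ is torsion-free, it permutes the clusters freely. A \emph{column} is the union of an $\langle h\rangle$-orbit of clusters. For example, a forest in the 1-skeleton of $M_G$ gives a clustering by the vertex sets of the lifted trees.

Two tetrahedra of $\mathcal T$ are \emph{twins} if they have lifts with the same four distinct vertices. Fix a clustering and a (possibly empty) family of disjoint pairs of twins. A tetrahedron of $M_G$ is \emph{dead} if it lies over one of the chosen twins, or has two vertices in one cluster, or meets at most two columns. Otherwise it is \emph{live}. An edge of $M_G$ is \emph{good} if
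\begin{itemize}
\item its ends lie in different clusters of one column;
\item no tetrahedron around it lies over a chosen twin;
\item the vertices of its link lie outside that column, and not all in one column.
\end{itemize}

\begin{lem}\label{five}
The number of dead tetrahedra plus the number of good edges is at most $5V$.
\end{lem}

\begin{proof}
Choose the positions so that they are constant on each column. Let each change in a live tetrahedron pay its slot two tokens if its edge lies in a column, and one token otherwise. A live tetrahedron pays at most two tokens in all, since one with two vertices in a column is tricoloured by at most one tripod.

Each slot receives at least two tokens. To see this, let $\eta$ be any integer function on clusters with $\eta(hK)=\eta(K)+1$. Its differences along edges define a cocycle on $\ov M$ which is odd on the fibre. By Lemma~\ref{circuit}, its sum over all the changes of the slot is odd. The contributions of twins cancel. A tetrahedron meeting at most two columns is not tricoloured. If a tricoloured tetrahedron has two vertices in one cluster, its change joins them and contributes zero. So the slot has a change in a live tetrahedron. If it has only one, that change lies in a column, for otherwise we could choose $\eta$ to make its contribution zero.

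Now let $aa'$ be a good edge with link $u_1,\dots,u_m$. The tetrahedra $aa'u_iu_{i+1}$ with $u_i,u_{i+1}$ in different columns are live, and there is at least one. If one of them is tricoloured by no tripod, its two tokens are unspent. Otherwise, among the tripods tricolouring one of them, choose $R$ so that its sector containing $a$ is minimal under inclusion. Give this sector colour 1.

No $u_i$ has colour 1. Otherwise we could find consecutive link vertices $u,v$, with $u$ of colour 1 and $v$ of another colour. The tripod $R'$ tricolouring $aa'uv$ separates $a$ from $u$, so it lies in sector 1 of $R$. The complement of that sector then lies in the sector of $R'$ containing $v$, which contradicts minimality. So the link uses exactly the colours 2 and 3, and switches between them at least twice. Thus two tetrahedra around $aa'$ each pay two tokens to the slot $(R,1)$.

A live tetrahedron has at most one edge in a column, so all the tetrahedra found in this way are distinct in $M_G$. A slot fed by $j\ge1$ good edges receives at least $4j\ge2+2j$ tokens. Hence the number of live tetrahedra is at least $V(n-5)$ plus the number of good edges.
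\end{proof}

Fix now a maximal family of disjoint pairs of twins. Call a tetrahedron of $\mathcal T$ \emph{useless} if it belongs to this family, has a repeated vertex, or has vertices with at most two projections. Call it \emph{useful} otherwise. With this family, the lifts of a useless tetrahedron are dead for every clustering. No two useful tetrahedra are twins.

\begin{proof}[Proof of Theorem~\ref{exact}(a)]
Here $n\ge17$ and $\Gamma$ is a hyperbolic surface group. It has a left-invariant order \cite{RW}, its two-generator subgroups are free, and each non-trivial element lies in a unique maximal cyclic subgroup.

\medskip

\textbf{No vertical edges.} Orient each edge towards its end with the larger projection. Choose $G$ so that no non-trivial element of $G/\langle h\rangle$ is a product of at most $L$ edges. Let each vertex of $M_G$ choose one of its $n+1$ outgoing edges, uniformly and independently. The four vertices of a tetrahedron have $3,2,1,0$ outgoing edges in it. So the expected number of tetrahedra containing a chosen edge is
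$$Vn\Big(1-\frac{(n-2)(n-1)n}{(n+1)^3}\Big)=V\,\frac{n(6n^2+n+1)}{(n+1)^3}.$$
The last fraction exceeds 5, since $n^3-14n^2-14n-5>0$ for $n\ge15$.

The cycles formed by chosen edges are disjoint and directed, so they have length greater than $L$. Deleting one edge from each gives a forest and affects at most $6nV/L$ tetrahedra. For large $L$ this contradicts Lemma~\ref{five}.

\medskip

\textbf{Some edge $e$ is vertical.} List the non-vertical edges as $g_1,\dots,g_n$, repeating some if there are fewer than $n$. For an entry $g$, let $Z(g)$ be the maximal cyclic subgroup containing $\bar g$. Say that $g$ \emph{kills} a tetrahedron of $\mathcal T$ if the tetrahedron is useless, or contains $g$, or has its projections in at most two left cosets of $Z(g)$. Let $s(g)$ be the number of tetrahedra killed by $g$.

Write $Z(g)=\langle\bar x\rangle$ and $\bar g=\bar x^k$ with $k>0$, and let $m$ be the order of $x$ in $\pi/G$. For one $a$ in each double coset of $G\backslash\pi/\langle x\rangle$, take the set
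$$\{ax^ig^j\ :\ 0\le i<k,\ j\ge0,\ i+kj<m\}.$$
The $G$-translates of these sets form a clustering. Each cluster projects bijectively to $m$ consecutive elements of a coset of $Z(g)$. All but $O(V/m)$ of the lifts of a killed tetrahedron are dead. Letting $m\to\infty$ in Lemma~\ref{five}, we get
\begin{equation}\label{kills}
s(g)\le5,\qquad\text{and}\qquad s(g)\le4\ \text{ if the lifts of $e$ are good for these clusterings.}
\end{equation}

We now count the entries that kill each tetrahedron. Let $k_Z$ be the number of entries $g$ with $Z(g)=Z$. Call a simplex \emph{elementary of type $Z$} if its vertices have at least two projections, all in one coset of $Z$.

\emph{A useful non-elementary tetrahedron is killed by at least $5+\sum(k_Z-2)$ entries, the sum being over its elementary faces.} Every term of this sum is non-negative, since an elementary triangle with distinct vertices has two different non-vertical edges. There are three cases.
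\begin{itemize}
\item The tetrahedron is $aa'uv$ with $\bar a=\bar a'$. The edges $au,av,uv$ determine three different subgroups $Z_1,Z_2,Z_3$, and all their entries kill it. Its elementary faces have types $Z_1,Z_2$. The claim holds, and strictly so unless $k_{Z_3}=1$.
\item It has four projections and an elementary face of type $Z$. This is its only elementary face. So its other three edges are different from each other and lie outside $Z$, giving $k_Z+3$ entries.
\item It has four projections and no elementary face. Then only opposite edges can coincide. If two pairs coincided, two adjacent edges $u,v$ would satisfy $vu^{\pm1}=uv^{\pm1}$. Then $\bar u,\bar v$ would generate a cyclic group and the tetrahedron would be elementary. So it has at least five different edges.
\end{itemize}

\emph{The useful elementary tetrahedra of type $Z$ are each killed by at least $k_Z$ entries.} Suppose that there is one, and order its vertices along the coset. If two vertices are lowest, it has at least four different non-vertical edges. Otherwise the three edges leaving the lowest vertex are different. So $k_Z\ge3$. If $k_Z=3$, its vertex set is determined up to translation, so there is only one such tetrahedron.

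These tetrahedra do not fill $M$, since $\Gamma$ is not cyclic. By parity, at least two of their faces are glued to other tetrahedra. Those neighbours are useless or non-elementary, and are killed by all entries in $Z$. So if $k_Z=4$, there are at most four elementary ones, by \eqref{kills}. Thus for $k_Z\in\{3,4\}$ their total deficit below five entries each is at most $2(k_Z-2)$. For $k_Z\ge5$ there is no deficit.

Charge $k_Z-2$ of the deficit to the neighbour across each of two such faces. A useful neighbour can afford this, by the first claim. A useless one is killed by $n>5+4\cdot2$ entries. We conclude that $\sum_is(g_i)\ge5n$. By \eqref{kills}, equality holds. Hence every $s(g_i)=5$, no tetrahedron is useless, and $k_{Z_3}=1$ in the first case above.

Let $e=aa'$ have link $u_1,\dots,u_m$. We find an entry $g$ such that no $\bar u_i$ lies in $\bar aZ(g)$ and the $\bar u_i$ do not all lie in one coset of $Z(g)$. Then the lifts of $e$ are good, which contradicts \eqref{kills}.

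If all the tetrahedra around $e$ are elementary, they have a common type $Z$, and any $g$ with $Z(g)\ne Z$ will do. Otherwise let $g$ be the edge opposite $e$ in a non-elementary one. It is the only entry in $Z(g)$. If some $\bar u_i$ lay in $\bar aZ(g)$, then $au_i$ and $a'u_i$ would be two such entries. If all the $\bar u_i$ lay in one coset, every step of the closed link would be $g^{\pm1}$, so $u_{i-1}=u_{i+1}$ for some $i$. The two corresponding tetrahedra would be twins, although both are useful. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}(b)]
Now $n\ge803$. Choose $G$ so that vertices of $\widetilde M$ at distance at most two with different projections have different images in $M_G$. Take the simple graph on $\pi$ in which $x,y$ are adjacent if $\bar x\ne\bar y$ and an edge of $\widetilde M$ joins them. Its quotient $\mathcal G$ by $G$ is a connected multigraph with $V$ vertices, regular of degree $d\le2n+2$. The \emph{multiplicity} $\mu(x,y)$ of an edge of $\mathcal G$ is the number of neighbours of $x$ with projection $\bar y$.

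We first show that $\mu=\mu(x,y)\le91$. Right multiplication by $g=x^{-1}y$ has no fixed point on $G\backslash\pi$. So there are at least $V/3$ disjoint pairs $\{Gu,Gug\}$. Take the $G$-translates of the sets $\{u,ug\}$ as clusters, leave the other vertices alone, and choose no twins. Each pair gives $\mu-1$ edges joining different clusters of one column. Each of these edges is good or lies in a dead tetrahedron. Since a tetrahedron has six edges, Lemma~\ref{five} gives $(\mu-1)V/18\le5V$, as claimed.

Return to the maximal family of twins. A useful tetrahedron with four projections is dead as soon as the forest contains one of its six edges. A useful tetrahedron $aa'uv$ with $\bar a=\bar a'$ is dead as soon as the forest contains any edge of $\mathcal G$ between two of its three vertices in $M_G$. There are $\mu(a,u)+\mu(a,v)+\mu(u,v)\ge2+2+1$ such edges. Call the tetrahedron \emph{special} if there are exactly five.

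The neighbour of a special tetrahedron across $auv$ or $a'uv$ is not special. Indeed, if that neighbour is useful and has three projections, its fourth vertex forces $\mu(a,u)\ge3$ or $\mu(u,v)\ge2$. So if there are $D$ special tetrahedra, then $2D\le4(n-D)$, that is, $D\le2n/3$.

Choose a spanning tree of $\mathcal G$ uniformly at random. By Kirchhoff's formula, the probability that it contains a given edge is the effective resistance between the ends of that edge (see \cite[Chapters 2 and 4]{LyP}). This resistance can only decrease when vertices are identified, and only increase when edges are deleted. Identifying all the other vertices shows that it is at least
$$\frac2{d+\mu}\ge\rho:=\frac2{2n+93}.$$
The same bound therefore holds after conditioning on the absence of other edges. So the tree meets any given set of $k$ edges with probability at least $1-(1-\rho)^k\ge k\rho-\binom k2\rho^2$. The expected number of dead tetrahedra is then at least
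$$Vn\Big(\frac23\big(5\rho-10\rho^2\big)+\frac13\big(6\rho-15\rho^2\big)\Big)=V\,n\rho\,\frac{16-35\rho}3 .$$
For $n\ge803$ we have $n\rho>0.945$ and $16-35\rho>15.95$, so this exceeds $5V$. This contradicts Lemma~\ref{five}.

In both (a) and (b), the statements about equality now follow from the upper bounds of \cite{CMMN,MP2}.
\end{proof}

\begin{oss}
For non-orientable circle bundles with $\chi=0$ or $-1$ we have $U(M)\le12$, so $c(M)=U(M)$ follows from the comparison with the census in \cite{CMMN}. The conjecture of \cite{CMMN} therefore holds for all $\mathbb P^2$-irreducible circle bundles over surfaces. By Theorem~\ref{exact}(b), it also holds for all but finitely many spaces with $p_j\le3$, and for the remaining ones Theorem~\ref{general} gives $U(M)-6\le c(M)\le U(M)$.

For fibres of higher order two things are still missing. One is Matveev's conjecture $\delta=0$ on lens spaces. The other is the constant six. Our proof of Theorem~\ref{exact} recovers it in coverings that unwrap the exceptional fibres, and these coverings lose the lens space terms of Proposition~\ref{orientable}.
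\end{oss}

\footnotesize
\begin{thebibliography}{CMMN}

\bibitem[AM]{AM} \textsc{G. Amendola, B. Martelli}, Non-orientable 3-manifolds of complexity up to 7, \textit{Topology Appl.}, \textbf{150} (2005), 179--195.

\bibitem[BFP]{BFP} \textsc{M. Bucher, R. Frigerio, C. Pagliantini}, The simplicial volume of 3-manifolds with boundary, arXiv:1208.0545.

\bibitem[CMMN]{CMMN} \textsc{A. Cattabriga, S. Matveev, M. Mulazzani, T. Nasybullov}, On the complexity of non-orientable Seifert fibre spaces, arXiv:1704.06721.

\bibitem[FFM]{FFM} \textsc{S. Francaviglia, R. Frigerio, B. Martelli}, Stable complexity and simplicial volume of manifolds, \textit{J. Topol.}, \textbf{5} (2012), 977--1010.

\bibitem[He]{He} \textsc{W. Heil}, Elementary surgery on Seifert fiber spaces, \textit{Yokohama Math. J.}, \textbf{22} (1974), 135--139.

\bibitem[HS]{HS} \textsc{W. Hobkirk, J. Spreer}, The complexity of $L(3n,1)$, arXiv:2611.41185.

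\bibitem[J]{J} \textsc{A. Jackson}, Minimal triangulation size of Seifert fibered spaces with boundary, arXiv:2301.02085.

\bibitem[JJST]{JJST} \textsc{W. Jaco, J. Johnson, J. Spreer, S. Tillmann}, Bounds for the genus of a normal surface, arXiv:1411.6413.

\bibitem[JRST]{JRST} \textsc{W. Jaco, J. H. Rubinstein, J. Spreer, S. Tillmann}, $\mathbb Z_2$-Thurston norm and complexity of 3-manifolds, II, arXiv:1711.10737.

\bibitem[JRT]{JRT} \textsc{W. Jaco, J. H. Rubinstein, S. Tillmann}, Minimal triangulations for an infinite family of lens spaces, \textit{J. Topol.}, \textbf{2} (2009), 157--180.

\bibitem[JRT2]{JRT2} \textsc{W. Jaco, J. H. Rubinstein, S. Tillmann}, Coverings and minimal triangulations of 3-manifolds, \textit{Algebr. Geom. Topol.}, \textbf{11} (2011), 1257--1265.

\bibitem[L]{L} \textsc{M. Lackenby}, The crossing number of composite knots, \textit{J. Topol.}, \textbf{2} (2009), 747--768.

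\bibitem[LP]{LP} \textsc{M. Lackenby, J. S. Purcell}, The triangulation complexity of elliptic and sol 3-manifolds, \textit{Math. Ann.}, \textbf{390} (2024).

\bibitem[LyP]{LyP} \textsc{R. Lyons, Y. Peres}, \textit{Probability on trees and networks}, Cambridge University Press, 2016.

\bibitem[Ma]{Ma} \textsc{B. Martelli}, Complexity of 3-manifolds, arXiv:math/0405250.

\bibitem[MP]{MP} \textsc{B. Martelli, C. Petronio}, A new decomposition theorem for 3-manifolds, \textit{Illinois J. Math.}, \textbf{46} (2002), 755--780.

\bibitem[MP2]{MP2} \textsc{B. Martelli, C. Petronio}, Complexity of geometric three-manifolds, \textit{Geom. Dedicata}, \textbf{108} (2004), 15--69.

\bibitem[M]{M} \textsc{S. Matveev}, \textit{Algorithmic topology and classification of 3-manifolds}, Springer, 2003.

\bibitem[RW]{RW} \textsc{D. Rolfsen, B. Wiest}, Free group automorphisms, invariant orderings and topological applications, \textit{Algebr. Geom. Topol.}, \textbf{1} (2001), 311--320.

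\bibitem[Sc]{Sc} \textsc{P. Scott}, The geometries of 3-manifolds, \textit{Bull. Lond. Math. Soc.}, \textbf{15} (1983), 401--487.

\bibitem[Se]{Se} \textsc{J.-P. Serre}, \textit{Trees}, Springer, 1980.

\end{thebibliography}
\end{document}
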